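\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\en}{\mathfrak e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Minimizing cones into quadrics]{Minimizing Cones into Complex Quadrics:\\Projective Lines and the Real Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all Dirichlet-minimizing radial cones from the
three-ball into the complex quadric $Q_n$, for every $n\ge3$.
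Up to isometries there are exactly two nonconstant links: the round
projective line and the real conic $\theta\mapsto\theta^\perp$.
The conic has degree two, so the unit-charge rigidity of projective
targets fails in rank two. For $Q_4=\Gr(2,4)$ this decides all the
links of degrees two and three left open by Zheng: the direct sum
of two equal hedgehogs minimizes, and none of the others does.

Minimality of the conic comes from a real tree attached to the
singular charges of a competitor, together with a Crofton bound for
surfaces enclosing odd charge. An averaged translation and an
explicit splitting of conics exclude the remaining links. As a
consequence, there are entire minimizers with two singular points
at arbitrary positions.
\end{abstract}
\maketitle

\section{Introduction}

Let $m=n+2$, and let
$Q_n=\{[z]\in\C P^{n+1}:z\cdot z=0\}$ carry the Fubini--Study
metric $g_{\rm FS}$ of holomorphic sectional curvature four.
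The real and imaginary parts of $z$ span an oriented plane
$\Pi\subset\R^m$, and this identifies $Q_n$ with the Grassmannian
of oriented two-planes. A tangent vector is a linear map
$Y:\Pi\to\Pi^\perp$, with
\begin{equation}\label{eq:metric}
 |Y|^2=\avg_w|Yw|^2,
\end{equation}
the average being over unit vectors $w\in\Pi$. The K\"ahler form
$\omega$ has integral $\pi$ on a projective line. We write
$E(u)=\int|\dd u|^2$. A smooth link $g:S^2\to Q_n$ has degree
$\pi^{-1}\int g^*\omega$ and normalized energy
$\en(g)=E(g)/2\pi$; the two agree when $g$ is holomorphic.
We call $g$ \emph{minimizing} if its cone $u_g(x)=g(x/|x|)$ has
least energy among $W^{1,2}$ maps from the unit ball
$B\subset\R^3$ to $Q_n$ with trace $g$. Such cones are the tangent
maps of three-dimensional minimizers~\cite{SU1}.

A \emph{round line} is a holomorphic map onto a projective line in
$Q_n$ with $g^*g_{\rm FS}=\frac14g_{S^2}$. The \emph{real conic} is
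\[
 c(\theta)=\theta^\perp\subset\R^3\subset\R^m,
\]
oriented so that $c$ is holomorphic. It has degree two and
$c^*g_{\rm FS}=\frac12g_{S^2}$. Our main result is that, for every
$n\ge3$ and up to $\mathrm O(3)\times\mathrm{SO}(m)$,
\begin{equation}\label{eq:intro}
 g\text{ is minimizing}\quad\Longleftrightarrow\quad
 g\text{ is constant, a round line, or the real conic}
\end{equation}
(Theorem~\ref{thm:main}). The targets include
$Q_3=\mathrm{Sp}(2)/\mathrm U(2)$, $Q_4=\Gr(2,4)$, and
$Q_6=\mathrm{SO}(8)/\mathrm U(4)$.

\subsection*{From rank one to rank two}
Brezis--Coron--Lieb~\cite{BCL} proved that the nonconstant
minimizing links into $S^2$ are the isometries. This covers
$Q_1=S^2$ and $Q_2=S^2\times S^2$. Fujioka showed that round lines
minimize in $\C P^N$~\cite[Theorem~2]{Fujioka}. Zheng
\cite[\S8]{Zheng} and Gianocca--Guerra--Ziener~\cite{GGZ} each proved
that, up to orientation, no other nonconstant link does.

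The closest result in higher rank is also due to Zheng: a
nonconstant minimizing link into $\Gr(2,4)$ is holomorphic or
antiholomorphic of absolute degree at most three. He leaves open
which links of degrees two and three minimize
\cite[\S\S9 and~12]{Zheng}. Corollary~\ref{cor:gr} answers this,
and~\eqref{eq:intro} gives the answer for every quadric. Unlike the
projective case, a nonprimitive class occurs, and singular points
of minimizers need not stay apart (Corollary~\ref{cor:entire}).

\subsection*{Trees and odd surfaces}
The K\"ahler calibration of~\cite{BCL} cannot prove that the conic
minimizes. Its lower bound decreases when the double charge splits
into two unit charges. We recover this loss from the second
Stiefel--Whitney class of the plane bundle. By Crofton's formula,
a surface that cuts off odd charge has image of area at least
$\pi$, whatever its genus (Lemma~\ref{lem:crofton}). The optimal
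matchings of the charges supply a tree of such surfaces. Almost
everywhere their normals are orthogonal to the direction used by
the K\"ahler calibration, and this allows the two bounds to be added
(Theorem~\ref{thm:conic}). Minimal connections come from~\cite{BCL}.
Integral geometry was applied to minimizing maps by
Coron--Gulliver~\cite{CG} and to mod-two cycles in Grassmannians by
L\^e~\cite{Le}.

\subsection*{Averaging and splitting}
To exclude other links we average a competitor over the isometry
group, as in~\cite{BCL,Fujioka,Zheng}. Our competitor is a projection
from a shifted centre, in the spirit of Hardt--Lin~\cite{HL}. It
gives $E(g)<8\pi$ in all dimensions and removes holomorphic links
of degree three (Corollary~\ref{cor:ceiling}). Nonholomorphic links
below this level lie in a copy of $Q_2$. The remaining conics are
split along confocal spheroids. Those coordinates were used for
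conics in $\C P^2$ in~\cite{Zheng,GGZ}; here one pointwise
comparison treats all smooth conics in all quadrics
(Proposition~\ref{prop:split}).

\section{Matching trees and minimality of the real conic}
\label{sec:conic}

\subsection{The tree of a charge distribution}

Let $S\subset B$ be finite, with integer charges $d_a$, $a\in S$,
of total two. List the positive points as $a_1,\ldots,a_{k+2}$ and
the negative points as $b_1,\ldots,b_k$, repeating each point
$|d_a|$ times. For $x,y\in\overline B$, let $V(x,y)$ be the least
total length of a perfect matching between
$(a_1,\ldots,a_{k+2})$ and $(b_1,\ldots,b_k,x,y)$. The function $V$
is symmetric and $1$-Lipschitz in each variable. Put
\[
 \zeta(x)=\tfrac12V(x,x),\qquad
 \varrho(x,y)=\zeta(x)+\zeta(y)-V(x,y).
\]

The two parts of the next lemma have precedents in valuated
matroids~\cite{DW} and in assignment markets~\cite{Leonard}.

\begin{lemma}[Exchange and balance]\label{lem:exchange}
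For all $x,y,x',y'\in\overline B$,
\begin{gather}
 V(x,y)+V(x',y')\ge
 \min\{V(x,x')+V(y,y'),\ V(x,y')+V(y,x')\},\label{eq:exchange}\\
 \sum_{a\in S}d_aV(x,a)=V(x,x).\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
Superpose optimal matchings for $(x,y)$ and $(x',y')$, regarding
$x,y,x',y'$ as four distinct vertices. They have degree one, and
all other vertices have degree two. The alternating path starting
at $y$ reaches each positive vertex through the first matching and
leaves it through the second. It therefore ends at $x'$ or $y'$.
Exchanging the two matchings along this path
proves~\eqref{eq:exchange}.

Put $b_0=x$ and $F=V(x,\cdot)$. Then~\eqref{eq:balance} reads
$\sum_iF(a_i)=\sum_{j=0}^kF(b_j)$. Since $F$ is $1$-Lipschitz,
summing along an optimal matching for $(x,y)$ gives
\[
 \sum_{j=0}^kF(b_j)+F(y)-\sum_iF(a_i)\le F(y),
\]
which is one inequality. For the other, superpose optimal matchings
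for $y=b_0,\ldots,b_k$, each time identifying the vertex $y$ with
$b_j$. Every $a_i$ then has degree $k+1$ and every $b_j$ has degree
$k+2$. Add a vertex $*$ joined once to each $a_i$, by edges of zero
cost. The resulting bipartite multigraph is $(k+2)$-regular, so by
K\"onig's theorem it is a union of $k+2$ perfect matchings. The one
containing the edge $*a_i$ costs at least $F(a_i)$. Hence
$\sum_jF(b_j)\ge\sum_iF(a_i)$.
\end{proof}

\begin{proposition}[Cut functions]\label{prop:cuts}
There is a finite, possibly empty, family of Lipschitz functions
$\psi_j:\overline B\to[0,l_j]$ with these properties.
\begin{enumerate}
\item $\psi_j(S)\subset\{0,l_j\}$, and the points of $S$ with
$\psi_j=0$ have total charge one.
\item $\sum_jl_j=\sum_ad_a\zeta(a)$.
\item At almost every point there is an orthonormal basis
$e_1,e_2,e_3$ such that every $\nabla\psi_j$ is parallel to $e_1$,
$\nabla\zeta$ is parallel to $e_2$, and
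$\bigl(\sum_j|\nabla\psi_j|\bigr)^2+|\nabla\zeta|^2\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inequality~\eqref{eq:exchange} is the four-point condition
\[
 \varrho(x,y)+\varrho(x',y')\le
 \max\{\varrho(x,x')+\varrho(y,y'),\ \varrho(x,y')+\varrho(y,x')\}.
\]
Since $\varrho(x,x)=0$, taking $x'=y'$ shows that $\varrho$ is a
pseudometric. Also $\varrho(x,y)\le|x-y|$. The metric quotient $T$
of $(\overline B,\varrho)$ is thus connected and satisfies the
four-point condition. Such a space is a real tree
\cite[Chapter~2]{Chiswell}.

Let $T_0\subset T$ be the finite subtree spanned by the image of
$S$, subdivided so that all points of this image are vertices.
Identify its $j$th edge with $[0,l_j]$. Define $\psi_j$ to be the
quotient map followed by the nearest-point retraction onto that edge.
The increment of $\psi_j$ between two points is the length of the
part of this edge lying on the arc that joins them. Therefore
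\begin{equation}\label{eq:edges}
 \sum_j|\psi_j(x)-\psi_j(y)|\le\varrho(x,y).
\end{equation}

By~\eqref{eq:balance}, for every $x\in\overline B$,
\begin{equation}\label{eq:constant}
 \sum_ad_a\varrho(x,a)=\sum_ad_a\zeta(a).
\end{equation}
Thus the left side is constant on $T$. Along an edge of $T_0$, its
derivative is the difference of the charges on the two sides. Each
side therefore has charge one, proving (1). At a vertex, the left
side of~\eqref{eq:constant} is the sum of the lengths $l_j$, each
multiplied by the charge beyond the $j$th edge. This proves (2).

Finally,
\[
 V(x,y)=\min_{i\ne i'}\bigl(|x-a_i|+|y-a_{i'}|+\lambda_{ii'}\bigr)
\]
for symmetric constants $\lambda_{ii'}$. The functions
$|x-a_i|+|x-a_{i'}|+\lambda_{ii'}$ are analytic off $S$. Two of them
agree only on a null set unless they have the same constant and
the same unordered pair of centres. Hence, near almost every point
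$x_0$, there are $a',a''\in S$ and $\lambda\in\R$ with
\[
 V(x,y)=\lambda+\min\{r'(x)+r''(y),\ r''(x)+r'(y)\},
\]
where $r'$ and $r''$ are the distances to $a'$ and $a''$.
With $\chi=\frac12(r'-r'')$, this gives
\[
 \zeta=\tfrac12(\lambda+r'+r''),\qquad
 \varrho(x,y)=|\chi(x)-\chi(y)|
\]
near $x_0$. The gradients of $\zeta$ and $\chi$ are orthogonal, and
their squared norms sum to one. By~\eqref{eq:edges}, the
$\nabla\psi_j$ are multiples of $\nabla\chi$ whose norms sum to at
most $|\nabla\chi|$. This is (3).
\end{proof}

\subsection{A Crofton bound for odd surfaces}

Let $u\in W^{1,2}(B,Q_n)$ be smooth on $\overline B\setminus S$
and equal to $c$ on $S^2$. Let $d_a$ be its degree on a small
sphere about $a$, so that $\sum d_a=2$. Write $\Pi$ for the plane
bundle defined by $u$. Its Euler class is $\pm[u^*\omega]/\pi$.

For $v\in\R^3$, choose an orthonormal basis with $v=|v|e_1$ and put
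$Y_i=\dd u(e_i)$. Define
\begin{equation}\label{eq:J}
 J(v)=|v|\avg_w|Y_2w\wedge Y_3w|\le|v|\,|Y_2|\,|Y_3|.
\end{equation}
The inequality follows from~\eqref{eq:metric} and Cauchy--Schwarz.
At each point $J$ is a seminorm, because $|v|\,Y_2w\wedge Y_3w$
depends linearly on $v$ when the basis is positively oriented.

\begin{lemma}[Cost of an odd cut]\label{lem:crofton}
Let $\psi$ be Lipschitz on $\overline B$, and let $I$ be an open
interval disjoint from $\psi(S)$. If $\sum_{\psi(a)<h}d_a$ is odd for
$h\in I$, then
\[
 \int_BJ(\nabla\psi)\ge\pi|I|.
\]
\end{lemma}

\begin{proof}
Extend $\psi$ to $\R^3$, mollify it, and shrink $I$ slightly.
By dominated convergence it suffices to treat smooth $\psi$.
Let $h\in I$ be a regular value of $\psi$ and of $\psi|_{S^2}$.
Put $\Sigma_h=\{\psi=h\}$, and let $\Sigma'$ be the full boundary
of $\{x\in\overline B:\psi(x)\le h\}$. The Euler number of $\Pi$
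on the closed oriented surface $\Sigma'$ is odd.

Let $K\subset\R^m$ be a subspace of codimension three with
$K\cap\R^3=0$; almost every $K$ has this property. Suppose that
$K\cap\Pi(x)=0$ for all $x\in\Sigma'$. Then $\Pi|_{\Sigma'}$
embeds in the trivial bundle with fibre $\R^m/K$. The quotient is
an orientable line bundle, hence trivial. Thus $w_2(\Pi|_{\Sigma'})=0$,
contrary to the odd Euler number. So $K$ meets some $\Pi(x)$
nontrivially. On $S^2$ we have $\Pi\subset\R^3$, and therefore
$x\in\Sigma_h$.

Consequently the tautological map
$\mathbb P(\Pi|_{\Sigma_h})\to\R P^{m-1}$ meets almost every
projective subspace of codimension three. Crofton's formula
\cite{Howard} says that its volume, counted with multiplicity, is
$\operatorname{vol}(\R P^3)=\pi^2$ times the mean number of
intersections. Its Jacobian at $(x,[w])$ is $|Y_2w\wedge Y_3w|$,
where $e_2,e_3$ span $T_x\Sigma_h$, and each fibre has length $\pi$.
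Hence
\[
 \int_{\Sigma_h}\avg_w|Y_2w\wedge Y_3w|\ge\pi.
\]
Integrate over $h\in I$ and apply the coarea formula.
\end{proof}

\subsection{The combined lower bound}

\begin{theorem}[Minimality of the real conic]\label{thm:conic}
Every map $u$ as above satisfies
\begin{equation}\label{eq:lower}
 E(u)\ge\frac12\int_{S^2}V(\theta,\theta)\,\dd\theta\ge4\pi.
\end{equation}
For every $n\ge1$, the cone $u_c$ is the unique minimizer in
$W^{1,2}(B,Q_n)$ with trace $c$.
\end{theorem}

\begin{proof}
Let $f\in L^1$ be the vector field dual to $u^*\omega$.
It has divergence $\pi\sum d_a\delta_a$ in $B$ and normal component
$\frac12$ on $S^2$. Thus
\[
 \int_B\nabla\zeta\cdot f
 =\frac12\int_{S^2}\zeta-\pi\sum_ad_a\zeta(a).
\]
Lemma~\ref{lem:crofton} and parts (1) and (2) of
Proposition~\ref{prop:cuts} give
\[
 \sum_j\int_BJ(\nabla\psi_j)\ge\pi\sum_jl_j
 =\pi\sum_ad_a\zeta(a).
\]
In the basis of Proposition~\ref{prop:cuts}(3), we have
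$|f\cdot e_2|=|\omega(Y_3,Y_1)|\le|Y_3||Y_1|$.
Together with~\eqref{eq:J}, this yields
\begin{align*}
 \nabla\zeta\cdot f+\sum_jJ(\nabla\psi_j)
 &\le|Y_3|\Bigl(|\nabla\zeta|\,|Y_1|
       +\sum_j|\nabla\psi_j|\,|Y_2|\Bigr)\\
 &\le|Y_3|\sqrt{|Y_1|^2+|Y_2|^2}\le\tfrac12|\dd u|^2.
\end{align*}
On integration the charge terms cancel, leaving
$E(u)\ge\int_{S^2}\zeta$. Testing a matching against the
$1$-Lipschitz function $x\mapsto x\cdot\theta$ gives
$V(\theta,\theta)\ge2-\theta\cdot\sum_ad_aa$. The last term has
mean zero on $S^2$, which proves~\eqref{eq:lower}.

A minimizer with trace $c$ exists and is smooth on $\overline B$
away from finitely many interior points~\cite{SU1,SU2}.
Since $E(u_c)=4\pi$, the cone minimizes. For uniqueness we use the
extension argument of Almgren--Lieb~\cite{AL}. Any minimizer,
extended by $u_c$ to the ball of radius two, minimizes there. It is
analytic off a finite set and equals $u_c$ on a shell, so it
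equals $u_c$.
\end{proof}

\section{Averaged translation and the energy ceiling}
\label{sec:ceiling}

\subsection{The averaged competitor}

With $H_n=\sum_{j=1}^n1/j$, put
\begin{equation}\label{eq:constants}
\begin{aligned}
 R_n&=\frac{\pi^2}8\,n\binom{2n-2}{n-1}4^{1-n},\\
 \kappa_n&=R_n\left(3-\frac{8(2n-1)}{n(n+1)}\right)
      +4-\frac{2(n-1)}{n+1}H_n-\frac2n,\qquad
 \ell_n=\frac{\kappa_n}n+\frac{0.342}{n-1}.
\end{aligned}
\end{equation}

\begin{proposition}[Averaged translation bound]\label{prop:average}
For $n\ge3$, every minimizing link $g:S^2\to Q_n$ satisfies
$(1-\ell_n)\,\en(g)\le R_n$. The sequence $\ell_n$ is decreasing.
\end{proposition}

\begin{proof}
View oriented planes as unit simple bivectors and fix $p\in Q_n$.
Let $F_r(y)$ be the point of $Q_n$ nearest to $ry+p$, so that
$F_0\equiv p$ and $F_\infty=\mathrm{id}$.

The planes $y$ and $p$ lie in a copy of $Q_2$, a product of two
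spheres of radius $\frac12$. Let $\alpha_1,\alpha_2\in[0,\pi]$ be the
angles between their components, and write
\[
 re^{\ii\alpha_i}+1=\rho_ie^{\ii\beta_i},\qquad
 \delta_i=\alpha_i-\beta_i,\qquad q_i=\cos^2(\alpha_i/2).
\]
The bivector $ry+p$ has singular values
$\frac12(\rho_1+\rho_2)$ and $\frac12|\rho_1-\rho_2|$. Thus $F_r(y)$
is well defined and smooth unless $\rho_1\rho_2=0$. That happens
only when $r=1$ and $y$ lies in the complex hypersurface
$\{q_1q_2=0\}$. In each factor, $F_r$ moves $y$ towards $p$,
replacing $\alpha_i$ by $\beta_i$.

The $\alpha_i$ are polar coordinates about $p$ in the symmetric
space $Q_n$~\cite{Helgason}. The restricted roots are
$\alpha_1,\alpha_2$, each of multiplicity one, and
$\frac12(\alpha_1\pm\alpha_2)$, each of multiplicity $n-2$.
Hence, for a uniformly distributed $y$, the pair $(q_1,q_2)$ has density
\[
 \tfrac12n(n-1)|q_1-q_2|^{n-2}\quad\text{on }[0,1]^2.
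\]
Each $q_i$ has density $\frac n2(q^{n-1}+(1-q)^{n-1})$, and
$\max(q_1,q_2)$ has density $nq^{n-1}$. Denote these averages by
$\langle\,\cdot\,\rangle$.

In a parallel frame along the flat, $\dd F_r$ is diagonal. On each
of $n$ orthogonal complex lines it has a pair of entries
$(\lambda,\lambda')$. Two of these pairs are
\[
 \frac{\partial\beta_i}{\partial\alpha_i}=\frac{r\cos\delta_i}{\rho_i},
 \qquad\frac{\sin\beta_i}{\sin\alpha_i}=\frac r{\rho_i}
 \qquad(i=1,2).
\]
Each of the other $n-2$ pairs consists of the two numbers
\[
 \frac{\sin\frac12(\beta_1\pm\beta_2)}{\sin\frac12(\alpha_1\pm\alpha_2)}
 =\frac{2r\cos\frac12(\delta_1\mp\delta_2)}{\rho_1+\rho_2}.
\]
The sum $\sum\lambda\lambda'$ is the trace of $F_r^*\omega$ against
$\omega$. Its average is $n$ for $r>1$, when $F_r$ is homotopic to
the identity, and zero for $r<1$. Therefore
\begin{equation}\label{eq:excess}
 \frac{\langle|\dd F_r|^2\rangle}{2n}=\mathbf 1_{r>1}+X(r),\qquad
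 X=\frac1{2n}\langle k_{11}+k_{22}+(n-2)k_{12}\rangle,
\end{equation}
where the squares $(\lambda-\lambda')^2$ are
\[
 k_{ij}=\frac{4r^2(1-\cos\delta_i)(1-\cos\delta_j)}{(\rho_i+\rho_j)^2}.
\]

For $A\in\mathrm{SO}(m)$ define a map on the ball $B_R$ by
\[
 u_A(s\theta)=A^{-1}F_{r}(Ag(\theta)),\qquad\frac1r=\frac1s-\frac1R.
\]
It has the same trace as $u_g$. By transversality, for almost every
$A$ it is smooth off a finite set. The isotropy representation of
$Q_n$ is irreducible, so the Haar average of $A^*F_r^*g_{\rm FS}$
is $g_{\rm FS}$ multiplied by~\eqref{eq:excess}.
Moreover $0<\dd s/\dd r\le1$, the condition $r>1$ means
$s>R/(R+1)$, and the radial energy is unchanged by a shift of
$1/s$. The mean energy of $u_A$ is thus at most
\begin{equation}\label{eq:mean}
 \Bigl(R-\frac R{R+1}+\int_0^\infty X\,\dd r\Bigr)E(g)
 +2\pi\Bigl\langle\int_0^\infty r^2(\partial_r\beta_1)^2\,\dd r\Bigr\rangle.
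\end{equation}

We compute these integrals using the sine rule
$r=\sin\beta/\sin\delta$, $\rho=\sin\alpha/\sin\delta$. It gives
\begin{align*}
 \int_0^\infty r^2(\partial_r\beta)^2\,\dd r
 &=\frac1{\sin\alpha}\int_0^\alpha\sin^2\beta\,\dd\beta
 =\frac{\alpha}{2\sin\alpha}-\frac{\cos\alpha}2,\\
 \int_0^\infty k_{11}\,\dd r
 &=\frac1{\sin\alpha}\int_0^\alpha
       \sin^2(\alpha-\delta)\tan^2\frac\delta2\,\dd\delta\\
 &=\frac{\alpha(3-8\sin^2\alpha)}{2\sin\alpha}
       +4-\frac{11}2\cos\alpha-4\cos\alpha\log q.
\end{align*}
The law of $\alpha$ is symmetric about $\pi/2$, and Beta integrals give
\[
 \frac\pi4\Bigl\langle\frac1{\sin\alpha}\Bigr\rangle=R_n,\qquad
 \frac\pi4\langle\sin\alpha\rangle=\frac{2n-1}{n(n+1)}R_n,\qquad
 2\langle\cos\alpha\log q\rangle=\frac{n-1}{n+1}H_n+\frac1n.
\]
The two averages are therefore $R_n$ and $\kappa_n$. In particular,
$\kappa_n/n$ is the integral of a fixed nonnegative function against
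$\frac12(q^{n-1}+(1-q)^{n-1})$. It decreases with $n$, and so does
$\ell_n$.

For the mixed term, order the angles so that $q=q_2\ge q_1$.
From $\rho_i^2=(r-1)^2+4rq_i$ we get $\rho_2\ge\sqrt q\,(1+r)$ and
$\rho_1+\rho_2\ge2\sqrt q\max(1,r)$. Since $\delta_2\le\alpha_2$,
\[
 1-\cos\delta_2=\frac{\sin^2\alpha_2}{\rho_2^2(1+\cos\delta_2)}
 \le\frac{2(1-q)}{q(1+r)^2}.
\]
For $r<1$ use $1-\cos\delta_1\le2$. For $r>1$ the angle $\delta_1$
is acute, so $1-\cos\delta_1\le\sin^2\delta_1\le r^{-2}$. Hence
\[
 \int_0^\infty k_{12}\,\dd r\le\frac{2(1-q)}{q^2}\cdot
 3\int_0^1\frac{r^2\,\dd r}{(1+r)^2}
 \le0.684\,\frac{1-q}{q^2},
\]
because the last integral is $\frac32-2\log2<0.114$.
The average of $(1-q)/q^2$ is $n/((n-1)(n-2))$.
Thus $\int_0^\infty X\,\dd r\le\ell_n$.

The mean energy is finite, so $u_A\in W^{1,2}$ for almost every
$A$. By minimality,~\eqref{eq:mean} is at least $R\,E(g)$.
Let $R\to\infty$.
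\end{proof}

\subsection{Removing the dimension}

The bound just obtained grows like $\sqrt n$. The energy needed to
fill out $\R^{n+2}$ grows linearly, as the loop-group description of
harmonic spheres shows~\cite{Uhlenbeck,Segal,Valli}.

\begin{lemma}[Span of a harmonic sphere]\label{lem:span}
The planes of a nonconstant harmonic map $g:S^2\to Q_n$ span a real
subspace of dimension at most $4\en(g)+1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the involution equal to $1$ on $\Pi$ and $-1$ on
$\Pi^\perp$. Fix $\xi_0\in S^2$. The map
$\varphi=\Gamma(\xi_0)\Gamma:S^2\to\mathrm U(m)$ is harmonic.
Put $A=\frac12\varphi^{-1}\dd\varphi$. In a complex coordinate
$\xi=x+\ii y$, one has $\int|A_\xi|^2\,\dd x\,\dd y=E(g)$.
By Uhlenbeck's theorem~\cite[\S11]{Uhlenbeck}, the solution of
\[
 \Phi_\lambda^{-1}\dd\Phi_\lambda
 =(1-\lambda^{-1})A_\xi\,\dd\xi+(1-\lambda)A_{\bar\xi}\,\dd\bar\xi,
 \qquad\Phi_\lambda(\xi_0)=I,
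\]
is a Laurent polynomial in $\lambda$. It is unitary for
$|\lambda|=1$, with $\Phi_1=I$ and $\Phi_{-1}=\varphi$.

Let $H_+\subset L^2(S^1,\C^m)$ be the Hardy space.
Then $W=\Phi H_+$ is a holomorphic curve in a finite-dimensional
Grassmannian. Its second fundamental form is
$\Phi h\mapsto-\Phi\lambda^{-1}A_\xi h(0)$, so its degree is
$D=E(g)/\pi=2\en(g)$. A globally generated bundle of degree $D$
on $S^2$ has a space of sections of dimension its rank plus $D$.
Applying this to the dual tautological bundle and to the quotient
bundle gives
\[
 \dim\Bigl(\sum_\xi W(\xi)\Big/H_+\Bigr)\le D,\qquad
 \dim\Bigl(H_+\Big/\bigcap_\xi W(\xi)\Bigr)\le D.
\]
Thus the vectors $v\in\C^m$ satisfying $v\in W(\xi)$ and
$v\perp\lambda W(\xi)$ for all $\xi$ form a subspace of codimension
at most $2D$. For such $v$, the vector $\Phi_\lambda^{-1}v$ is
independent of $\lambda$, whence $\varphi v=v$.

The real space of vectors $v$ for which $\Gamma v$ is constant
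therefore has codimension at most $4\en(g)$. It is the sum of
$\bigcap\Pi$ and $\bigcap\Pi^\perp$. Since $g$ is nonconstant,
$\dim\bigcap\Pi\le1$, and the result follows.
\end{proof}

\begin{corollary}[Energy ceiling]\label{cor:ceiling}
For $n\ge3$, every minimizing link into $Q_n$ has $\en(g)<4$.
A holomorphic minimizing link has degree at most two.
\end{corollary}

\begin{proof}
Evaluation of~\eqref{eq:constants} gives the following strict upper
bounds, together with $R_{11}<2.40$ and $R_{15}<2.77$:
\[
\begin{array}{c|ccccc}
 n&3&4&5&6&12\\ \hline
 R_n&1.39&1.55&1.69&1.83&2.49\\
 \kappa_n&1.04&1.31&1.57&1.82&3.12\\
 \ell_n&0.52&0.45&0.40&0.38&0.30
\end{array}
\]
Since $R_{n+1}/R_n=1+(n-1)/(2n^2)$, the sequence $R_n$ increases
and $R_n/(n+1)$ decreases. Proposition~\ref{prop:average} now gives
\begin{equation}\label{eq:ceilings}
 \en(g)<3\quad(3\le n\le6),\qquad
 \en(g)<\max\Bigl\{4,\frac{n+1}4\Bigr\}\quad(n\ge3).
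\end{equation}
For the second bound, use $2.40/0.62<4$ when $6\le n\le11$ and
$2.77/0.70<4$ when $12\le n\le15$. The decrease of $R_n/(n+1)$
covers $n>15$.

Assume $g$ is nonconstant. Replace $\R^m$ by the span of its planes,
enlarged to dimension five if necessary. The link still minimizes
in the smaller quadric. Either $n=3$, or Lemma~\ref{lem:span} gives
$\en(g)\ge(n+1)/4$. In both cases~\eqref{eq:ceilings} gives
$\en(g)<4$.

A holomorphic link of degree three lifts to a cubic polynomial.
The real and imaginary parts of its four coefficients span at most
eight dimensions. We may then take $n\le6$, which
contradicts~\eqref{eq:ceilings}.
\end{proof}

\section{Small harmonic spheres and conic splitting}
\label{sec:small}

\subsection{Nonholomorphic links}

Harmonic spheres in quadrics were described in general by
Bahy-El-Dien--Wood~\cite{BW}. Below our energy ceiling, a degree
count is enough.

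\begin{lemma}[Reduction to a quadric surface]\label{lem:small}
Let $g:S^2\to Q_n$ be harmonic, with $\en(g)<4$. If $g$ is neither
holomorphic nor antiholomorphic, its planes lie in a fixed
four-dimensional subspace.
\end{lemma}

\begin{proof}
Orient $S^2$ so that $g$ has degree $d\ge0$. Split the trivial
bundle as $\C^m=Z\oplus\overline Z\oplus N$, where $Z$ is the
tautological line, of degree $-d$, and $N=\Pi^\perp\otimes\C$.
Give each summand the holomorphic structure of its induced
connection. For a local unit section $z$ of $Z$, put
$\alpha=(\partial_\xi z)^N$ and $\beta=(\partial_\xi\bar z)^N$.
Harmonicity makes them holomorphic sections of
$K\otimes Z^*\otimes N$ and $K\otimes\overline Z{}^*\otimes N$,
where $K$ is the canonical bundle. Neither vanishes identically, and
\[
 \en(g)=\frac1\pi\int(|\alpha|^2+|\beta|^2)\,\dd x\,\dd y.
\]

Every holomorphic subbundle $U\subset N$ satisfies
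\begin{equation}\label{eq:degree}
 \deg U\le\en(g)<4.
\end{equation}
Indeed, by Chern--Weil, $\pi\deg U$ is the squared $L^2$ norm of the
$(0,1)$ second fundamental form of $U\subset\C^m$, minus that of the
$(1,0)$ form. The first takes values in $Z\oplus\overline Z$ and has
squared norm at most $|\alpha|^2+|\beta|^2$.

If $\alpha\wedge\beta\not\equiv0$, then $\alpha$ and $\beta$ generate
a rank-two subbundle $U$ for which $K^2\otimes\Lambda^2U$ has a
nonzero holomorphic section. This gives $\deg U\ge4$,
contradicting~\eqref{eq:degree}. So both lie in one holomorphic line
subbundle $L\subset N$. The section $\beta$ shows that
$\deg L\ge d+2$. The bilinear form on $L$ is a holomorphic section
of the negative bundle $L^{-2}$, so $L$ is isotropic.

By the Gauss equation, the curvature of $N$ sends $v$ to a
combination of $\alpha$, $\beta$, $(v\cdot\alpha)\bar\alpha$, and
$(v\cdot\beta)\bar\beta$. It therefore preserves $L$. It follows that
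the map $\gamma:L\to K\otimes(N/L)$ induced by $\nabla^N_\xi$ is
holomorphic. If $\gamma\ne0$, its image generates a line of degree
at least $\deg L+2$ in $N/L$. The preimage of that line in $N$ has
degree at least six, again contradicting~\eqref{eq:degree}.
Thus $L$ is parallel in $N$. The real rank-four bundle
$Z\oplus\overline Z\oplus L\oplus\overline L$ is then preserved by
$\dd$, so it is constant.
\end{proof}

\subsection{Splitting along confocal spheroids}

Fix an isometric embedding of $Q_n$ in a Euclidean space.

\begin{lemma}[Renormalized energy]\label{lem:renormalized}
Let $g$ be minimizing. Suppose that $u\in W^{1,2}_{\rm loc}(\R^3,Q_n)$
is smooth outside a compact set, with $u-u_g=O(|x|^{-1})$ and
$\dd(u-u_g)=O(|x|^{-2})$. Then
\[
 \liminf_{R\to\infty}\bigl(E(u;B_R)-R\,E(g)\bigr)\ge0.
\]
\end{lemma}

\begin{proof}
On $\Omega=B_{2R}\setminus B_R$, interpolate from $u$ to $u_g$ with
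a radial cutoff and project to $Q_n$. The resulting map $v$ satisfies
\[
 E(v;\Omega)=R\,E(g)-2\int_\Omega\Delta u_g\cdot(v-u_g)+O(R^{-1}).
\]
There is no boundary term, since $\partial_ru_g=0$.
The vector $\Delta u_g=O(R^{-2})$ is normal to $Q_n$, and the normal
component of $v-u_g$ is $O(R^{-2})$. Hence the integral is
$O(R^{-1})$. Compare with $u_g$ on $B_{2R}$.
\end{proof}

\begin{proposition}[Only the real conic survives]\label{prop:split}
Let $g:S^2\to Q_n$ be a holomorphic parametrization of a smooth
conic. If $g$ is minimizing, then $g=Ac\circ O$ for some
$A\in\mathrm O(m)$ and $O\in\mathrm{SO}(3)$.
\end{proposition}

\begin{proof}
We begin with the normalization used in~\cite[\S8]{Zheng}.
The conic spans a three-dimensional subspace of $\C^m$. On this
subspace the form $z\cdot z$ is either zero or a nondegenerate
equation for the conic. Takagi diagonalization gives a
Hermitian-orthogonal basis $v_1,v_2,v_3$ in which the conic is
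$\sum z_j^2=0$, and either $v_j\cdot v_k=0$ for all $j,k$ or
$v_j\cdot v_k=\delta_{jk}$. Put $C_j=|v_j|^2$ and arrange that
$C_3\ge C_1,C_2$. Then $g=g_0\circ\varphi$, where $\varphi$ is a
M\"obius map and
\[
 g_0(\xi)=\bigl[(1-\xi^2)v_1+\ii(1+\xi^2)v_2+2\xi v_3\bigr].
\]
Under stereographic projection, the squared norm of this lift is
$(1+|\xi|^2)^2N_0$, with $N_0(\theta)=\sum_jC_j(1-\theta_j^2)$.
Hence
\begin{equation}\label{eq:conformal}
 g_0^*g_{\rm FS}=\bigl(\tfrac12+\tfrac14\Delta\log N_0\bigr)g_{S^2}.
\end{equation}

The energy measure of $g_0$ is even, so it has zero first moment.
The same is true of $g$, because $u_g$ is stationary
(see~\cite[\S8]{Zheng} or~\cite[\S2]{GGZ}). A M\"obius map is a
rotation composed with an axial boost. A nontrivial boost strictly
increases the axial coordinate away from the poles, and so produces
a nonzero moment. Thus $\varphi$ is a rotation, and we may take
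$g=g_0$.

If $v_3$ is real, then $v_j\cdot v_k=\delta_{jk}$ and
$1\le C_j\le C_3=1$. All the $v_j$ are then real and orthonormal,
which is the asserted conclusion. Suppose instead that $v_3$ is not
real. Write $v_3=a\,e+\ii b\,f$, with $e,f$ real orthonormal vectors
and $a\ge b>0$. Both $e$ and $f$ are orthogonal to $v_1,v_2$.
Define $\Xi e=\ii f$ and $\Xi f=-\ii e$, with $\Xi=0$ on the
orthogonal complement. This matrix is Hermitian and skew-symmetric.
Therefore $g_t=e^{t\Xi}g_0$ is a family of holomorphic conics in
$Q_n$. Formula~\eqref{eq:conformal} holds for $g_t$ with a function
$N_t$, obtained by replacing $C_3$ by
\[
 C_3(t)=C_3\cosh2t+2ab\sinh2t.
\]

Define $u$ off the segment joining $(0,0,\pm1)$ by
\[
 u\left(\frac{\theta_1}{\sinh t},\frac{\theta_2}{\sinh t},
        \theta_3\coth t\right)=g_t(\theta),\qquad t>0.
\]
Put $\eta=\theta_3$, and let $\phi$ be the longitude. In these
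prolate coordinates, the energy in the spheroid $\{t>t_0\}$ is
\[
 \int_{t_0}^\infty\left(\frac{E(g_t)}{\sinh^2t}
 +\int_{S^2}\bigl(|\partial_tg_t|^2+|\partial_\phi g_t|^2\bigr)\right)\dd t.
\]
Here $E(g_t)=4\pi$. For $R=\coth t_0$, the first term contributes
$4\pi(R-1)$. The spheroid differs from $B_R$ by a layer of thickness
$O(R^{-1})$, on which $|\dd u|^2=O(R^{-2})$. Thus
\begin{equation}\label{eq:split}
 \lim_{R\to\infty}\bigl(E(u;B_R)-4\pi R\bigr)
 =-4\pi+\int_0^\infty\!\!\int_{S^2}
       \bigl(|\partial_tg_t|^2+|\partial_\phi g_t|^2\bigr).
\end{equation}

Since $\Xi$ is Hermitian,
$|\partial_tg_t|^2=\frac14\partial_t^2\log N_t$. Away from the poles,
\[
 \int_0^\infty|\partial_tg_t|^2\,\dd t
 =\frac12-\frac{ab(1-\eta^2)}{N_0}<\frac12.
\]
The first integral in~\eqref{eq:split} is therefore less than $2\pi$.

For the second, write
$N_t=(C_1+C_2)\bigl(\eta^2+\mathcal K(1-\eta^2)\bigr)$, where
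\[
 \mathcal K=\frac{C_3(t)+C_1\sin^2\phi+C_2\cos^2\phi}{C_1+C_2}
 \ge1+\frac{\max(C_1,C_2)}{C_1+C_2}(\cosh2t-1)\ge\cosh^2t.
\]
Use~\eqref{eq:conformal}, the identity $\Delta(1-\eta^2)=6\eta^2-2$,
and one further integration by parts in $\eta$. This gives
\begin{align*}
 \int_{S^2}|\partial_\phi g_t|^2
 &=\frac{4\pi}3+\frac12\int_{S^2}(3\eta^2-1)\log N_t\\
 &=\int_{S^2}\frac{\eta^2}{\eta^2+\mathcal K(1-\eta^2)}
 \le2\pi\int_{-1}^1\frac{\eta^2\,\dd\eta}{1+(1-\eta^2)\sinh^2t}.
\end{align*}
The integral of the last expression over $t>0$ is
$2\pi\int_{-1}^1\eta\operatorname{artanh}\eta\,\dd\eta=2\pi$.

Hence~\eqref{eq:split} is negative. The map $u$ is bounded, has
locally finite energy, and is smooth off a segment, so it belongs to
$W^{1,2}_{\rm loc}$. At infinity, $t=O(|x|^{-1})$ and
$\theta=x/|x|+O(|x|^{-2})$, with the corresponding derivative bounds.
This contradicts Lemma~\ref{lem:renormalized}.
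\end{proof}

\section{Quadric minimizing cones and entire minimizers}
\label{sec:classification}

\begin{theorem}[Quadric minimizing cones]\label{thm:main}
Let $n\ge3$. A smooth link $g:S^2\to Q_n$ is minimizing if and only
if it is constant or, after composition with an element of
$\mathrm O(3)$ in the source and of $\mathrm{SO}(n+2)$ in the target,
is a round line or the real conic. The corresponding cone energies
are $0$, $2\pi$, and $4\pi$.
\end{theorem}

\begin{proof}
Round lines minimize even among maps into $\C P^{n+1}$
\cite[Theorem~2]{Fujioka}. The real conic minimizes by
Theorem~\ref{thm:conic}.

Conversely, let $g$ be nonconstant and minimizing. It is harmonic,
and $\en(g)<4$ by Corollary~\ref{cor:ceiling}. Suppose first that it
is neither holomorphic nor antiholomorphic. By Lemma~\ref{lem:small}
it lies in $Q_2=S^2\times S^2$. Energy is additive on this product,
so both components minimize. By~\cite{BCL}, they must be isometries
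of opposite orientations. Up to isometries, $g$ is then
$\theta\mapsto e_4\wedge\theta$. Since $n\ge3$, this map is an equator
of the round three-sphere
\[
 \{e_4\wedge v:\ v\in\operatorname{span}(e_1,e_2,e_3,e_5),\ |v|=1\}
 \subset Q_n.
\]
The normal variation $h(|x|)e_5$ of its cone has second variation a
positive multiple of $\int_0^1(r^2h'^2-2h^2)\,\dd r$. The sharp Hardy
constant is $\frac14<2$, so this is negative for some compactly
supported $h$. This is a contradiction.

After reversing the source orientation if necessary, $g$ is
therefore holomorphic. Its degree is one or two by
Corollary~\ref{cor:ceiling}. If its image is a projective line,
then~\cite{BCL} makes it a round line. Otherwise it parametrizes a
smooth conic, and Proposition~\ref{prop:split} applies. The element
$A$ there may be chosen with determinant one, since $m>3$.
\end{proof}

Let $P_0(\theta)=\frac12(I+\theta\cdot\sigma)$ be the rank-one
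hedgehog projector on $\C^2$, where $\sigma$ denotes the Pauli matrices.

\begin{corollary}[The four-band Grassmannian]\label{cor:gr}
Give $\Gr(2,4)$ the metric $\frac12\operatorname{tr}(\dd P)^2$.
Up to $\mathrm O(3)\times\mathrm U(4)$, its nonconstant minimizing
links are exactly
\[
 P_0(\theta)\oplus\operatorname{diag}(1,0)
 \qquad\text{and}\qquad P_0(\theta)\oplus P_0(\theta).
\]
\end{corollary}

\begin{proof}
The Pl\"ucker embedding is an isometry onto $Q_4$, and
$\mathrm{SU}(4)$ acts through $\mathrm{SO}(6)$. The first link is a
round line. The second is a conic equivariant under the diagonal
$\mathrm{SU}(2)$. It spans the unique nontrivial irreducible summand
$\operatorname{Sym}^2\C^2\subset\Lambda^2\C^4$. By uniqueness this
summand is preserved by the real structure, so the link is the real
conic.
\end{proof}

For $\C P^N$, nonconstant entire minimizers are translated cones,
and singular points obey a uniform separation estimate
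\cite{AL}, \cite[\S9]{Zheng}. Neither property holds for quadrics.

\begin{corollary}[Two-centre entire minimizers]\label{cor:entire}
Identify $Q_2\subset Q_n$ with $S^2\times S^2$ so that the real conic
is the diagonal. For all $a,b\in\R^3$, the map
\[
 u_{a,b}(x)=\left(\frac{x-a}{|x-a|},\frac{x-b}{|x-b|}\right)
\]
minimizes energy on every ball among maps into $Q_n$.
\end{corollary}

\begin{proof}
Each factor contributes
$\frac12\int_{B_R}|x-a|^{-2}\,\dd x=2\pi R+O(R^{-1})$, with $a$
replaced by $b$ for the second. Thus
$E(u_{a,b};B_R)-R\,E(c)\to0$. A compactly supported modification of
lower energy would make this limit negative. That is excluded by
Theorem~\ref{thm:conic} and Lemma~\ref{lem:renormalized}.
\end{proof}

\section{Boundaries of the classification}

Let $M$ be an irreducible compact Hermitian symmetric space of rank
$r$. It contains a totally geodesic product of $r$ projective lines.
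The natural conjecture is that its nonconstant minimizing links
are, up to isometries, exactly the round diagonal spheres in $d$ of
these factors, for $1\le d\le r$. This holds for $\C P^N$
by~\cite{Zheng,GGZ} and for all quadrics by Theorem~\ref{thm:main}.

We have not proved either implication for the remaining spaces.
Lemma~\ref{lem:crofton} uses the fact that the boundary planes lie in
a fixed $\R^3$, and we do not know whether $P_0\oplus P_0$ still
minimizes in $\Gr(2,5)$. The tree of Proposition~\ref{prop:cuts} is
also specific to total charge two. The first undecided link of
degree three in the conjectured list is
$P_0\oplus P_0\oplus P_0$ in $\Gr(3,6)$.

\end{document}
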